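\documentclass[leqno, letterpaper, 11pt]{article}
\usepackage{amssymb,amsmath,amsthm,fullpage}

\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\zero}{{\mathbf 0}}
\newcommand{\prob}[1]{\mathbb{P}_p\left(#1\right)}
\newcommand{\Bin}{\mathrm{Binomial}}
\newcommand{\unfilled}{\text{\tt Unfilled}}
\newcommand{\frozen}{\text{\tt Frozen}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}

\title{A short proof of the sharp transition\\
for bootstrap percolation on $\bZ^2\times K_n^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In bootstrap percolation with threshold $\theta$, a vertex becomes occupied once $\theta$ of its neighbors are occupied. Gravner and Sivakoff proved that, on the product of $\bZ^2$ with the Hamming square $K_n^2$ and for even $\theta\ge 4$, the final density has a sharp phase transition as $n\to\infty$. They also found the critical constant and the rates of convergence on both sides of it. We give a short, self-contained proof of the entire theorem. In the subcritical regime, we replace the random shell around the origin, and the analysis of growth inside it, by an explicit finite set that never changes. This set lies along the diagonal and is found by a union bound. In the supercritical regime, one count of corners handles all even thresholds.
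\end{abstract}

\section{Introduction}

The Cartesian product $G=\bZ^2\times K_n^2$ is a simple model of a population that consists of tightly connected communities arranged in space. Each site $x\in\bZ^2$ carries a \emph{Hamming square} $\{x\}\times K_n^2$, an $n\times n$ array in which two vertices are adjacent when they lie on a common horizontal or vertical line. Each vertex is also adjacent to its four counterparts in the squares at the neighboring sites.

We run \emph{bootstrap percolation} with threshold $\theta$ on $G$. The initially occupied set $\omega_0$ contains each vertex independently with probability $p$, and $\omega_{t+1}$ consists of $\omega_t$ and all vertices with at least $\theta$ neighbors in $\omega_t$. Let $\omega_\infty=\bigcup_t\omega_t$. The quantity of interest is the \emph{final density} $\prob{v_0\in\omega_\infty}$, where $v_0$ is any fixed vertex.

The process originates in \cite{CLR}; see \cite{Mor} for a survey. It was analyzed on a single Hamming square in \cite{GHPS}, and on the product of a cycle with a Hamming square in \cite{GS1}. On $G$, unusually crowded squares promote growth and unusually sparse ones obstruct it, much as in the polluted bootstrap percolation of Gravner and McDonald \cite{GM}. The main theorem of Gravner and Sivakoff \cite[Theorem 1.1]{GS2} decides this competition for even thresholds. To state it, write $\zero$ for the origin of $\bZ^2$ and define the events
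$$
\unfilled=\{\{\zero\}\times K_n^2\not\subset\omega_\infty\},\qquad
\frozen=\{\omega_\infty=\omega_0\text{ on }\{\zero\}\times K_n^2\}.
$$

\begin{theorem}\label{main}
Fix an integer $\ell\ge1$ and a number $a>0$. Let $\theta=2\ell+2$ and
$$
p=a\cdot\frac{(\log n)^{1/\ell}}{n^{1+1/\ell}},
$$
and let $n\to\infty$. If $a^\ell<2(\ell-1)!$, then
\begin{equation}\label{sub}
\prob{v_0\in\omega_\infty}=n^{-2/\ell+o(1)}.
\end{equation}
If $a^\ell\ge 2(\ell-1)!$, then
\begin{equation}\label{super}
\prob{\unfilled}\to0.
\end{equation}
If $a^\ell>2(\ell-1)!$, then each of $\prob{\unfilled}$ and $\prob{\frozen}$ equals
\begin{equation}\label{rate}
\begin{cases}
n^{4/\ell-4a^\ell/\ell!+o(1)}&\ell\ge2,\\
n^{-2a+o(1)}&\ell=1.
\end{cases}
\end{equation}
\end{theorem}

Our purpose is to give a simpler proof of this theorem. The proof also shows that each factor $n^{o(1)}$ lies between two powers of $\log n$. We do not consider the results of \cite{GS2} on odd thresholds or on $\bZ^2\times K_n$.

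The hardest claim is (\ref{sub}). Its proof in \cite{GS2} follows the method of \cite{GHS}. A dependent field of good boxes is compared with a product measure through \cite{LSS}, and a duality construction produces a random shell of such boxes around the origin. The shell is converted into a protected region, and growth inside this region is bounded by the Aizenman--Lebowitz lemma \cite{AL}. The same scheme is used in the more recent paper \cite{GHLS}; see also \cite{FGS}.

Two observations allow us to dispense with the stochastic domination, the shell, and the bound on internal growth. First, it is enough to place the origin in a chain of overlapping rectangles along the diagonal, with obstacles at the exposed corners. The chain has polynomial length and follows a prescribed route, so a union bound shows that it exists. Second, although the chain may contain crowded squares, we need not follow their influence. We keep only a grid of thin strips that avoid them. Each strip runs all the way to the boundary of the chain, so the grid has no additional exposed corners, and it never changes, whatever happens in its cells. The origin lies in a cell of logarithmic size, which gives (\ref{sub}). Here we use the fact that a strict inequality for $a$ leaves a power of $n$ to spare. The shell method also works when only a constant factor is available, but Theorem~\ref{main} does not require this.

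Several ingredients come from earlier work. Blocking by staircases with obstacles at their corners goes back to \cite{GM}, as does the rescaling in Section 4.1, which we use in the form given in \cite{GS2}. Our anchors are a version of the nice vertices of \cite{GHS,GS2}, and we end the chain by repeated attempts at a polynomially rare event, as is done with the fortresses of \cite{GS2}. The configurations that determine (\ref{rate}), and the use of two outermost layers in Lemma~\ref{corners}, are also from \cite{GS2}; we replace the case analysis there by a single count. The spanning mechanism in one square is that of \cite{GHPS,GS1}, but Janson's inequality and a union bound take the place of the birthday problem asymptotics of \cite{GS1}. No result from these papers is assumed.

In Section 2 we prove the estimates for a single square and relate them to the dynamics on $G$. Section 3 contains the proof of (\ref{sub}), and Section 4 the proofs of (\ref{super}) and (\ref{rate}). We end with two questions in Section 5.

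\section{Preliminaries}

Throughout, $n$ is large, and positive constants such as $c$ and $C$ depend only on $a$ and $\ell$. We write $f\lesssim g$ if $f\le g\cdot(\log n)^C$ for some $C$, and $f\approx g$ if $f\lesssim g\lesssim f$. A quantity is \emph{negligible} if it is $\cO(n^{-K})$ for every $K$. Let
$$
\alpha=a^\ell/\ell!,\qquad \lambda=np=a\,(n^{-1}\log n)^{1/\ell}.
$$
Thus $n\lambda^\ell=a^\ell\log n$, and the critical case of Theorem~\ref{main} is $\alpha=2/\ell$.

We use the following textbook facts, which can be found in \cite{AS,Gri}.
\begin{itemize}
\item (Harris) Under a product measure, two increasing events, or two decreasing events, are positively correlated. An increasing and a decreasing event are negatively correlated.
\item (Chernoff) A binomial variable with mean $\mu$ is at most $\mu/2$ with probability at most $e^{-\mu/8}$.
\item (Janson) Consider finitely many finite sets of vertices. Let $\mu$ be the expected number of them contained in $\omega_0$, and $\Delta$ the expected number of ordered pairs of distinct intersecting sets that are both contained in $\omega_0$. The probability that none is contained in $\omega_0$ is at most $e^{-\mu+\Delta/2}$.
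\item (Peierls) A finite connected subset of $\bZ^2$ is surrounded by a dual circuit, each edge of which separates a site of the set from a site outside it. At most $m3^m$ dual circuits of length $m$ surround $\zero$.
\end{itemize}

\subsection{A single Hamming square}

A square is \emph{internally spanned at threshold $r$} ($r$-\emph{IS}) if the dynamics with threshold $r$, run on that square alone, occupies all of it. The following three notions refer to the initial state. A line is \emph{$k$-heavy} if it has at least $k$ occupied vertices. A vertex, occupied or not, is a \emph{$k$-cross} if it has at least $k$ occupied neighbors on each of its two lines. Finally, fix disjoint sets $J_1,J_2,J_3\subset K_n$ of size $\lfloor n/3\rfloor$, and call $J_1^2,J_2^2,J_3^2$ \emph{blocks}. The square is \emph{$k$-rich} if, for each block, there are $\theta$ horizontal and $\theta$ vertical lines that each have at least $k$ occupied vertices in the block. (This is a variant of the proper squares of \cite{GS1}.)

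\begin{lemma}\label{rich}
Let $0\le k\le\ell$. A $k$-rich square is $2k$-IS. It is $(2k+1)$-IS if it has a $(k+1)$-heavy line, and $(2k+2)$-IS if it has a $(k+1)$-cross.
\end{lemma}

\begin{proof}
Let the threshold be $2k+j\le\theta$, where $j\in\{0,1,2\}$. If the numbers of occupied vertices on two perpendicular lines add up to at least $2k+j$, their intersection is or becomes occupied. By richness, a line with $k+j$ occupied vertices therefore acquires $\theta$ of them, and then fills up. When $j=1$, this applies to the heavy line. When $j=2$, the cross is or becomes occupied, and then it applies to both lines through the cross.

In each case we obtain $j$ full lines, no two of them parallel. Choose a block that they miss, and the $2\theta$ lines that richness provides for this block. Each full line gives one more occupied vertex to every chosen line perpendicular to it. Hence all $\theta^2$ intersections of the chosen lines become occupied. The $\theta$ chosen horizontal lines then fill up, and so does every vertical line.
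\end{proof}

For $0\le d\le4$, let $\rho_d$ be the probability that a square is not $(\theta-d)$-IS. It is nonincreasing in $d$.

\begin{lemma}\label{spanning}
The following estimates hold for every $a>0$.
\begin{enumerate}
\item $\rho_4$ is negligible.
\item If $\ell\ge2$, then $\rho_3=\cO(n^{-2\alpha})$.
\item Both $\rho_2$ and the probability that a square has no $\ell$-cross are $\cO(n^{-\alpha})$ if $\ell\ge2$, and $\cO(n^{-\alpha}\log n)$ if $\ell=1$.
\item $1-\rho_1\ge c\lambda\log n$ and $1-\rho_0\ge c(\lambda\log n)^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
For fixed $k$ and for $m\le n$, we have $\prob{\Bin(m,p)\ge k}=(1+\cO(\lambda))\binom mk p^k$. As $\lambda\log n\to0$, it follows that
\begin{equation}\label{no-heavy}
\prob{\Bin(m,p)<\ell}^{m'}\sim n^{-\alpha}\qquad\text{when }m,m'=n-\cO(1).
\end{equation}
It also follows that the number of lines in a given direction with at least $k$ occupied vertices in a given block is binomial with mean of order $n\lambda^k$. This mean is at least $cn^{1/\ell}$ for $k=\ell-1$, and at least $c\log n$ for $k=\ell$. So the square is $(\ell-1)$-rich except with negligible probability, and is $\ell$-rich with probability $1-o(1)$. By Lemma~\ref{rich}, part 1 follows. For parts 2 and 3, it remains to bound the probabilities that there is no $\ell$-heavy line and that there is no $\ell$-cross.

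A \emph{hook} is a pair $(A,A')$ of intersecting sets of $\ell$ vertices each, with $A$ in a horizontal line and $A'$ in a vertical line. The expected number of fully occupied hooks is at most $\beta=n^{2\ell}p^{2\ell-1}=n\lambda^{2\ell-1}$. Note that $\beta=o(1)$ if $\ell\ge2$, and $\beta=a\log n$ if $\ell=1$.

For part 2, apply Janson's inequality to the $\ell$-element subsets of lines. We have $\mu=2n\binom n\ell p^\ell=2\alpha\log n+o(1)$. Two intersecting subsets lie on one line or form a hook, so $\Delta=\cO(n\lambda^{\ell+1}+\beta)=o(1)$.

For part 3, suppose that there is no $\ell$-cross. If there are $\ell$-heavy lines in both directions, they must meet at an occupied vertex, so some hook $(A,A')$ is occupied. Each of the $n-\ell$ vertical lines that miss $A$ must then have fewer than $\ell$ occupied vertices off the horizontal line of $A$. For a fixed hook, this requirement is independent of the hook being occupied. By (\ref{no-heavy}), the probability of no $\ell$-cross is therefore $\cO((2+\beta)n^{-\alpha})$.

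For part 4, consider the event that a horizontal line has at least $\ell+1$ occupied vertices in the first block, and the event that a vertical line has at least $\ell+1$ in the second. They are independent and increasing, and each has probability of order $n\lambda^{\ell+1}=a^\ell\lambda\log n$. The first gives an $(\ell+1)$-heavy line, and together they give an $(\ell+1)$-cross. Intersect with $\ell$-richness, and apply Harris' inequality and Lemma~\ref{rich}.
\end{proof}

\subsection{Stable sets and obstacles}

For $x\in\bZ^2$, let $h(x)$ be the largest number of initially occupied neighbors in $G$ of any vertex in $\{x\}\times K_n^2$. Then $h(x)$ is an increasing function of $\omega_0$, and depends only on the squares at $x$ and at its four neighbors. For $S\subset\bZ^2$, let $d_S(x)$ be the number of neighbors of $x$ outside $S$. We call $S$ \emph{stable} if
$$
h(x)+d_S(x)<\theta\qquad\text{for all }x\in S.
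$$
We say that a site is $r$-IS if its square is, and that it is \emph{filled} if its square is contained in $\omega_\infty$.

\begin{lemma}\label{compare}
If $\zero$ belongs to a stable set, then $\frozen$ occurs. Also, a $(\theta-d)$-IS site with at least $d$ filled neighbors is filled.
\end{lemma}

\begin{proof}
Let $S$ be stable. As long as nothing has changed in $S\times K_n^2$, a vertex in the square at $x\in S$ has at most $h(x)+d_S(x)<\theta$ occupied neighbors, so nothing changes there in the next step. For the second claim, from some finite time on every vertex of the square has $d$ occupied neighbors outside it, and needs only $\theta-d$ inside it.
\end{proof}

Call $x$ an \emph{obstacle} if $h(x)\le\theta-3=2\ell-1$, and let $q$ be the probability of this event.

\begin{lemma}\label{h-bounds}
For every $a>0$,
$$
\prob{h(x)\ge\theta}=\cO(\lambda^2\log^2n),\qquad
\prob{h(x)\ge\theta-1}=\cO(\lambda\log^2n),\qquad
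q\approx n^{-\alpha}.
$$
\end{lemma}

\begin{proof}
The degree of $G$ is at most $4n$, so $\prob{h(x)\ge k}\le n^2(4\lambda)^k$, which gives the first two bounds. The square at an obstacle has no $\ell$-cross, so $q\lesssim n^{-\alpha}$ by Lemma~\ref{spanning}.

Conversely, $x$ is an obstacle if its square has no $\ell$-heavy horizontal line, no $(\ell+1)$-heavy vertical line, and no vertex with $2\ell$ or more occupied neighbors of which at least one is outside the square. These three events are decreasing. The first has probability asymptotic to $n^{-\alpha}$, by (\ref{no-heavy}). The other two fail with probabilities at most $n\lambda^{\ell+1}=o(1)$ and $n^2\cdot4p\cdot(4\lambda)^{2\ell-1}=o(1)$. By Harris' inequality, $q\ge(1-o(1))n^{-\alpha}$.
\end{proof}

\section{The subcritical regime}

In this section we assume that $\alpha<2/\ell$ and prove (\ref{sub}). We first describe a family of stable sets, and then show that one of them is likely to contain the origin.

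\subsection{Construction of a stable set}

Let $\gamma$ be the midpoint of the interval $(\alpha/2,1/\ell)$, and let $m=\lfloor n^\gamma\rfloor$ and $L=5m$. We work in the diagonal strip $D=\{x\in\bZ^2:|x_1-x_2|\le3L\}$. For $j\in5\bZ$, define the vertical and horizontal \emph{roads}
$$
V_j=\{x\in D:|x_1-j|\le1\},\qquad H_j=\{x\in D:|x_2-j|\le1\}.
$$
A road is \emph{clear} if $h\le\theta-2$ on it. By symmetry, all roads fail to be clear with the same probability $\epsilon$. Each has $\cO(L)$ sites, so Lemma~\ref{h-bounds} and the choice of $\gamma$ give
\begin{equation}\label{room}
\epsilon\le n^{-c},\qquad qm^2\ge n^c.
\end{equation}
Whether $V_j$ is clear depends only on the squares at sites with $|x_1-j|\le2$, and similarly for $H_j$. In particular, parallel roads are clear independently.

A rectangle $[r,r']\times[s,s']\subset D$, where $r<r'$ and $s<s'$ are in $5\bZ$, is \emph{framed} if $V_r$, $V_{r'}$, $H_s$ and $H_{s'}$ are clear. Its \emph{interior} is $(r,r')\times(s,s')$. The next lemma is the main step of the proof.

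\begin{lemma}\label{grid}
Let $\cR$ be a family of framed rectangles such that every corner of every member is an obstacle or lies in the interior of another member. Let $B$ be the union of $\cR$, and $W$ the union of all clear roads. Then $S=B\cap W$ is stable. If $Q\subset B$ is a framed rectangle on which $h<\theta$, then $S\cup Q$ is stable as well.
\end{lemma}

\begin{proof}
Let $x\in S$. As $x$ is on a clear road, $h(x)\le\theta-2$. If $x$ is in the interior of a member of $\cR$, then all four of its neighbors are in $B\subset D$, and at least three of them are on the same clear road as $x$. Thus $d_S(x)\le1$.

Otherwise, $x$ is on a side of some $R\in\cR$. This side runs along the middle of a clear road, so all neighbors of $x$ in $R$ belong to $S$. Thus $d_S(x)\le1$, unless $x$ is a corner of $R$. In that case $d_S(x)\le2$, and $x$ is an obstacle by assumption. Hence $S$ is stable.

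The sides of $Q$ are contained in $S$. So every $x\in Q\setminus S$ has $d_{S\cup Q}(x)=0$, and the last claim follows.
\end{proof}

\subsection{Existence of a chain of rectangles}

For $i\in\bZ$, let $I_i=\bZ\cap[(i-\frac12)L,(i+\frac12)L)$. Each of these intervals contains $m$ multiples of $5$. An \emph{anchor} is an obstacle $(r,s)\in(5\bZ)^2\cap D$ for which $V_r$ and $H_s$ are clear.

\begin{lemma}\label{anchor}
If $|i-i'|=2$, the probability that $I_i\times I_{i'}$ contains no anchor is negligible, uniformly in $i$.
\end{lemma}

\begin{proof}
Note that $I_i\times I_{i'}\subset D$. Let $X$ be the set of $r\in I_i\cap5\bZ$ with $V_r$ clear, and $Y$ the set of $s\in I_{i'}\cap5\bZ$ with $H_s$ clear. Each has fewer than $m/2$ elements with probability at most $2^m\epsilon^{m/2}$.

Fix possible values $X_0$ and $Y_0$, and let $E=\{X=X_0,Y=Y_0\}$. Let $F$ consist of the sites of $X_0\times Y_0$ and their neighbors, and condition on the squares at all sites outside $F$. The roads that $E$ requires not to be clear do not depend on the squares in $F$, so $E$ becomes a decreasing event. The event that $X_0\times Y_0$ contains no obstacle is increasing, depends only on the squares in $F$, and has probability $(1-q)^{|X_0||Y_0|}$. Applying Harris' inequality and then averaging, we get
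$$
\prob{E\cap\{X_0\times Y_0\text{ contains no obstacle}\}}\le\prob{E}(1-q)^{|X_0||Y_0|}.
$$
Every obstacle in $X\times Y$ is an anchor. Summing over $X_0$ and $Y_0$, we see that the probability of no anchor is at most $2^{m+1}\epsilon^{m/2}+e^{-qm^2/4}$, which is negligible by (\ref{room}).
\end{proof}

A \emph{link at $i$} is a framed rectangle $[r,r']\times[s,s']$, with $r,s\in I_{i-1}$ and $r',s'\in I_{i+1}$, whose corners $(r,s')$ and $(r',s)$ are obstacles. It is \emph{terminal} if its other two corners are obstacles too. A link at $i$ contains $I_i^2$ in its interior. Therefore its corner $(r,s)\in I_{i-1}^2$ is in the interior of every link at $i-1$, and its corner $(r',s')\in I_{i+1}^2$ is in the interior of every link at $i+1$.

\begin{lemma}\label{chain}
Except with negligible probability, there is a family $\cR$ as in Lemma~\ref{grid} whose union contains $I_0^2$.
\end{lemma}

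\begin{proof}
An anchor in $I_{i-1}\times I_{i+1}$ and an anchor in $I_{i+1}\times I_{i-1}$ are opposite corners of a link at $i$. By Lemma~\ref{anchor} and a union bound, there is a link at every $i\in[-n^9,n^9]$, except with negligible probability.

By Harris' inequality, the fixed rectangle $[(i-1)L,(i+1)L]^2$ is a terminal link at $i$ with probability at least $q^4(1-\epsilon)^4$. This is at least $n^{-8}$, because $\alpha<2$. The event depends only on the squares at sites of $[(i-5)L,(i+5)L]^2$, so these events are independent for $i\in11\bZ$. Hence, except with probability at most $2e^{-n/12}$, there are terminal links at some $i_-\in[-n^9,-1]$ and at some $i_+\in[1,n^9]$. Let $\cR$ consist of these two terminal links and one link at each $i$ with $i_-<i<i_+$.
\end{proof}

\begin{proof}[Proof of (\ref{sub})]
We may assume that $v_0\in\{\zero\}\times K_n^2$. Let $k=\lceil\log n\rceil$. Except with negligible probability, at most $4\epsilon^k$, each of the four families
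$$
\{V_{5j}\}_{j=1}^k,\qquad\{V_{-5j}\}_{j=1}^k,\qquad\{H_{5j}\}_{j=1}^k,\qquad\{H_{-5j}\}_{j=1}^k
$$
contains a clear road. These roads determine a framed rectangle $Q$ with $\zero\in Q\subset[-5k,5k]^2\subset I_0^2$. If the family in Lemma~\ref{chain} exists and $h<\theta$ on $[-5k,5k]^2$, then $\frozen$ occurs, by Lemmas~\ref{grid} and~\ref{compare}. Therefore, by Lemma~\ref{h-bounds},
$$
\prob{v_0\in\omega_\infty}\le p+\prob{\frozen^c}\le p+\cO(k^2\lambda^2\log^2n)\lesssim n^{-2/\ell}.
$$
In the other direction, $\prob{v_0\in\omega_\infty}\ge1-\rho_0\ge n^{-2/\ell}$ by part 4 of Lemma~\ref{spanning}.
\end{proof}

\section{The supercritical regime}

We now assume that $\alpha\ge2/\ell$. Let $\cC$ be the connected component of $\zero$ in the set of sites that are not filled, so that $\unfilled=\{\cC\ne\emptyset\}$. Every site outside $\cC$ that is adjacent to $\cC$ is filled, so Lemma~\ref{compare} implies that
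\begin{equation}\label{witness}
\text{no }x\in\cC\text{ is }(\theta-d_\cC(x))\text{-IS}.
\end{equation}
We first bound the size of $\cC$, which gives (\ref{super}), and then prove the upper and the lower bound in (\ref{rate}).

\subsection{Rescaling}

\begin{lemma}\label{local}
The limit (\ref{super}) holds. Moreover, there is an $M\approx n^{1/\ell}$ for which $\prob{\cC\not\subset[-M,M]^2}$ is negligible.
\end{lemma}

\begin{proof}
By Lemma~\ref{spanning}, we can choose a constant $C$ so that $N=\lceil C/\lambda\rceil$ satisfies $\rho_1^N\le n^{-2}$. Identify $u\in\bZ^2$ with the box $Nu+[0,N-1]^2$. Call a box \emph{good} if all its sites are $(\theta-2)$-IS and each of its rows and columns contains a $(\theta-1)$-IS site, and \emph{bad} otherwise. Boxes are bad independently, with probability
$$
\delta\le N^2\rho_2+2N\rho_1^N.
$$
As $\alpha\ge2/\ell$, the first term is $\cO((\log n)^{-2/\ell})$ for $\ell\ge2$ and $\cO(1/\log n)$ for $\ell=1$. Hence $\delta\to0$.

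A good box next to a completely filled box is completely filled. Indeed, by Lemma~\ref{compare}, its row or column adjacent to the filled box fills up, starting from a $(\theta-1)$-IS site, and the others follow in turn. Given which boxes are good, the good boxes are fully occupied in $\omega_0$ independently, with the same positive probability. Thus, almost surely, every infinite cluster of good boxes contains such a box and is completely filled.

Let $k\ge0$ be an integer, and suppose that $\cC$ contains a site $x$ with $\|x\|_\infty\ge kN$. Take the boxes met by a path in $\cC$ from $\zero$ to $x$, together with the cluster of good boxes of each one that is good. By the previous paragraph, this connected set of boxes is almost surely finite. The dual circuit around it has some length $m>k$. Each edge of the circuit has a bad box on at least one side, because a good neighbor of a good box in the set is also in the set. Choose a bad side for each edge. There are at most $2^m$ choices, and each involves at least $m/4$ distinct boxes. The probability that such an $x$ exists is therefore at most
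$$
\sum_{m>k}m3^m2^m\delta^{m/4}\le\sum_{m>k}\bigl(12\,\delta^{1/4}\bigr)^m.
$$
For $k=0$ this tends to $0$, which proves (\ref{super}). For $k=\lceil\log n\rceil$ it is negligible, and we take $M=kN$.
\end{proof}

\subsection{Upper bound in (\ref{rate})}

From now on, $\alpha>2/\ell$. We call $x\in S$ a \emph{corner} of a set $S\subset\bZ^2$ if $d_S(x)\ge2$.

\begin{lemma}\label{corners}
Let $S\subset\bZ^2$ be finite and connected, with at least two sites. Its top row contains two corners or a site with $d_S=3$. In either case, its top two rows together contain two corners. The same holds in the other three directions.
\end{lemma}

\begin{proof}
The leftmost and rightmost sites in the top row of $S$ are corners. If they are the same site $x$, then $d_S(x)=3$, and the site $y$ below $x$ is in $S$. If $y$ is alone in its row, it is a corner. Otherwise the leftmost or the rightmost site in that row differs from $y$. It has no site of $S$ above it, and so it is a corner.
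\end{proof}

\begin{lemma}\label{upper}
We have $\prob{\unfilled}\lesssim n^{4/\ell-4\alpha}$ if $\ell\ge2$, and $\prob{\unfilled}\lesssim n^{-2a}$ if $\ell=1$.
\end{lemma}

\begin{proof}
By Lemma~\ref{local}, we may assume that $\emptyset\ne\cC\subset[-M,M]^2$. Suppose first that $\cC$ meets at least four rows or at least four columns. Select two corners of $\cC$ in its top two rows, two in its bottom two rows, two in its leftmost two columns, and two in its rightmost two columns. Let $k$ be the number of distinct selected sites. Two opposite pairs are disjoint, so $4\le k\le8$.

We count the possible positions of these $k$ sites. If $\cC$ meets at least four rows, the top and bottom pairs are disjoint, and within each pair the second coordinates differ by at most $1$. If $\cC$ meets at most three rows, all second coordinates are in $[-2,2]$. Either way, there are $\cO(M^{k-2})$ possibilities for the $k$ second coordinates. The same is true of the first coordinates. By (\ref{witness}), none of the $k$ sites is $(\theta-2)$-IS. As $M^2\rho_2\to0$, this case has probability at most
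$$
C\sum_{k=4}^8M^{2k-4}\rho_2^k=\cO(M^4\rho_2^4)\lesssim n^{4/\ell-4\alpha}.
$$
When $\ell=1$ we have $\alpha=a>2$, and so $n^{4-4a}\le n^{-2a}$.

In the remaining case, $\cC$ is one of boundedly many connected sets $S\subset[-2,2]^2$, and (\ref{witness}) gives $\prob{\cC=S}\le\prod_{x\in S}\rho_{d_S(x)}$. If $S=\{\zero\}$, the product is $\rho_4$, which is negligible. Otherwise, by Lemma~\ref{corners}, it is at most $\rho_2^2\lesssim n^{-2\alpha}$, which suffices for $\ell=1$. For $\ell\ge2$, assume by symmetry that the top and bottom rows of $S$ are different. Lemma~\ref{corners}, applied to both, bounds the product by $\max(\rho_2^2,\rho_3)^2=\cO(n^{-4\alpha})$.
\end{proof}

\subsection{Lower bound in (\ref{rate})}

\begin{lemma}\label{lower}
We have $\prob{\frozen}\gtrsim n^{4/\ell-4\alpha}$ if $\ell\ge2$, and $\prob{\frozen}\gtrsim n^{-2a}$ if $\ell=1$.
\end{lemma}

\begin{proof}
Let $\ell=1$, so that $\theta=4$. With probability $(1-p)^{2n^2}\sim n^{-2a}$, the squares at $\zero$ and $(1,0)$ are initially empty. They then stay empty, as each of their vertices has only three neighbors elsewhere.

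Let $\ell\ge2$ and $k=\lfloor1/(\lambda\log^3n)\rfloor\approx n^{1/\ell}$. Consider the $k^4$ rectangles $R=[-r,r']\times[-s,s']$ with $r,r',s,s'\in\{3,6,\ldots,3k\}$. Their corners form a set $\Gamma$ of $4k^2$ sites, which are obstacles independently. Let $E_R$ be the event that the corners of $R$ are obstacles, $h\le\theta-2$ on the sides of $R$, and $h<\theta$ on $R$. On this event $R$ is stable, and so $\frozen$ occurs. By Harris' inequality and Lemma~\ref{h-bounds}, uniformly in $R$,
$$
\prob{E_R}\ge q^4\left(1-\cO(k\lambda\log^2n)-\cO(k^2\lambda^2\log^2n)\right)=(1-o(1))q^4.
$$
Remove from $E_R$ the outcomes in which $\Gamma$ contains a fifth obstacle. They have probability at most $4k^2q^5=o(q^4)$, because $\alpha>2/\ell$. The remaining events are disjoint for different $R$, and so $\prob{\frozen}\ge(1-o(1))k^4q^4\approx n^{4/\ell-4\alpha}$.
\end{proof}

\begin{proof}[Proof of (\ref{rate})]
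If $\frozen$ occurs and $\unfilled$ does not, the square at $\zero$ is initially full. Hence $\prob{\frozen}\le\prob{\unfilled}+p^{n^2}$. The last term is negligible, so Lemmas~\ref{upper} and~\ref{lower} give (\ref{rate}) for both events. This completes the proof of Theorem~\ref{main}.
\end{proof}

\section{Open problems}

Our upper and lower bounds differ by powers of $\log n$.

\begin{question}
What are the correct logarithmic factors in (\ref{sub}) and (\ref{rate})?
\end{question}

Gravner and Sivakoff \cite{GS2} ask for the behavior of the final density in the critical window. There the power of $n$ in (\ref{room}) is lost, and the union bound in Lemma~\ref{chain} eventually fails.

\begin{question}
Suppose that $a=a(n)$ approaches its critical value from below. How fast can it do so if the origin is still to lie, with probability tending to $1$, in a stable set contained in a diagonal strip of width $\cO(n^{1/\ell})$?
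\end{question}

\end{document}
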